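# The Baker–Ebert congruence for all known unitals in PG(2,q²)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker and Ebert conjectured that every unital in $PG(2,q^2)$ meets every Hermitian unital in $1 \bmod q$ points. Chandler proved this for Buekenhout–Metz unitals and left the Buekenhout–Tits case open. We settle that case, so the conjecture holds for all known unitals of $PG(2,q^2)$. We also improve Chandler's congruence for unitals built from an arbitrary ovoid. Finally, we sharpen his divisibility theorem for Hermitian varieties in $PG(n,q^2)$ to an exponent that is best possible for multisets.

## 1. Known and new results

Let $q=p^t$ with $p$ prime. A *unital* in $PG(2,q^2)$ is a set of $q^3+1$ points meeting every line in $1$ or $q+1$ points.

Every known unital arises by Buekenhout's construction from a cone over an ovoid of $PG(3,q)$; see [3, 8]. The construction is recalled in Section 5. The known ovoids are the elliptic quadrics, which give the *Buekenhout–Metz unitals*, and the Tits ovoids, which give the *Buekenhout–Tits unitals*. Tits ovoids exist for $q=2^t$ with $t\ge3$ odd. For odd $q$ every ovoid is an elliptic quadric. For even $q$ the ovoids have not been classified.

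Let $H$ be a Hermitian unital and $U$ a unital. The previous results are as follows.

* Kestenband [10] determined the possible values of $|U\cap H|$ for Hermitian $U$. All are $1 \bmod q$.
* Baker and Ebert [2] conjectured that $|U\cap H|\equiv1 \pmod q$ for every $U$.
* Blokhuis, Brouwer and Wilbrink [4] proved the congruence modulo $p$.
* Chandler [6, Theorem 1] proved it modulo $p^{\lceil t/2\rceil}$ for every $U$, and modulo $q$ for Buekenhout–Metz unitals.

To my knowledge, Chandler's theorem is the best previous result. For Buekenhout–Tits unitals it gives the modulus $\sqrt{2q}$. Chandler reports numerical evidence for the modulus $q$ in that case, and notes that his term-by-term estimate fails there.

**Theorem 1.** *Let $H$ be a Hermitian unital in $PG(2,q^2)$.*

1. *If $U$ is a Buekenhout–Tits unital, then $|U\cap H|\equiv1\pmod q$. Hence the Baker–Ebert conjecture holds for every known unital.*
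2. *If $q=2^t\ge4$ and $U$ is the Buekenhout unital of any ovoid, then $|U\cap H|\equiv 1\pmod{2^{\lceil t/2\rceil+1}}$.*

We deduce this from a stronger statement about arbitrary quadrics.

**Theorem 2.** *Let $q=2^t\ge4$. Let $C\subset PG(4,q)$ be a cone over an ovoid $O$ of $PG(3,q)$, and let $\mathcal Q$ be the zero set of any quadratic form. Then $|C\cap\mathcal Q|\equiv1\pmod{2^{\lceil t/2\rceil+1}}$. If $O$ is a Tits ovoid, then $|C\cap\mathcal Q|\equiv1\pmod q$.*

Chandler's bound for arbitrary unitals is a special case of his theorem on Hermitian varieties [6, Theorem 4]. Let $2\le r\le n$ and $1\le\beta\le2t(r-1)$. Suppose that a point set of $PG(n,q^2)$ meets every projective $(r-1)$-space in a multiple of $p^\beta$ points. He shows that it meets every nondegenerate Hermitian variety in a multiple of $p^\theta$ points. Here $\theta=\beta$ if $2r\le n+1$, and otherwise
$$\theta=\Big\lceil \tfrac{(n-1)a_0}{2}+\min\big\{\gamma_0,\tfrac{n-r+\gamma_0}{2}\big\}\Big\rceil,\qquad \beta=(r-1)a_0+\gamma_0,\quad 0\le\gamma_0<r-1 .$$

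Write $x^+=\max\{x,0\}$. Let $\mathcal H_t$ be the set of integer sequences $(s_j)_{j\in\mathbb Z/t}$ satisfying
$$1\le s_j\le n,\qquad 0\le ps_{j+1}-s_j\le(n+1)(p-1).$$
Put
$$\Theta=\min_{s\in\mathcal H_t}\Big\{\sum_j(n-s_j)+\Big(\beta-2\sum_j(r-s_j)^+\Big)^{+}\Big\}.\tag{1}$$

**Theorem 3.** *Let $H$ be a nondegenerate Hermitian variety in $PG(n,q^2)$. If a multiset of points meets every projective $(r-1)$-space in a multiple of $p^\beta$ points, then it meets $H$ in a multiple of $p^\Theta$ points. For every choice of the parameters, some such multiset meets $H$ in a number of points not divisible by $p^{\Theta+1}$.*

*If $2r\le n+1$, then $\Theta=\beta$. If $2r>n+1$, write $\beta=2(r-1)a+\gamma$ with $0\le\gamma<2(r-1)$. Then*
$$\Theta\ \ge\ (n-1)a+\min\{\gamma,\ n-r+\lceil\gamma/2\rceil\}\ \ge\ \theta,\tag{2}$$
*and the first inequality is an equality when $p\ge n$.*

The gain over $\theta$ is unbounded. For $(n,r,\beta)=(3k+1,2k+1,2k)$ we have $\theta=\lceil 3k/2\rceil$ and $\Theta=2k$.

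**What is not proved.** The conjecture for arbitrary unitals remains open, and we do not improve the exponent $\lceil t/2\rceil$ in that generality. For $n=r=2$ and $\beta=t$, Theorem 3 gives $\Theta=\lceil t/2\rceil$. So no better exponent is a linear consequence of the congruences $|U\cap L|\equiv1\pmod q$ for lines $L$.

**Method.** We use the Teichmüller monomials and their types from [6, 7], but we let the linear forms in a monomial vary. If the required divisibility fails, a minimal failure defines a nonzero twisted multilinear form. A rank argument in the style of Blokhuis and Moorhouse [5] shows that this form is detected by a monomial adapted to one point of the ovoid. For the Tits ovoid, such monomials can be estimated directly.

## 2. Words and the defect of an ovoid

In Sections 2–4, $q=2^t\ge4$, $V=\mathbb F_q^4$, and $O$ is an ovoid of $PG(V)$, that is, a set of $q^2+1$ points with no three collinear. We use two classical facts.

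* Every plane meets $O$ in $1$ or $q+1$ points, and each point of $O$ lies on exactly one tangent plane.
* There is a nondegenerate alternating form $\langle\ ,\ \rangle$ on $V$ such that the tangent plane at $P\in O$ is the kernel of $\pi_P=\langle P,\cdot\rangle$ (Segre [11]).

We identify points with representative vectors when convenient.

### 2-adic preliminaries

Let $R$ be the unramified extension of $\mathbb Z_2$ with residue field $\mathbb F_q$, with valuation $v$ normalized by $v(2)=1$. Let $T:\mathbb F_q\to R$ be the Teichmüller lift, with $T(0)=0$ and $T(z)^0=1$ for all $z$. Let $\psi(z)=(-1)^{\operatorname{Tr}z}$, and let $\operatorname{wt}(k)$ be the binary digit sum of $k$.

Since $T(a+b)\equiv T(a)+T(b)\pmod 2$ and $T^q=T$, we have
$$T(a+b)\equiv T(a)+T(b)+\sum_{k=1}^{q-1}\binom qkT(a)^kT(b)^{q-k}\pmod q.\tag{3}$$
The binomial coefficient here has valuation $t-v(k)$.

Stickelberger's theorem, in the form used by Ax [1], gives
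$$\psi(z)=\sum_{k=0}^{q-1}g_kT(z)^k\qquad\text{with } v(g_k)=\operatorname{wt}(k).\tag{4}$$
It also shows that $G=\sum_{u\ne0}T(u)^{-1}\psi(u)$ has valuation $1$. For every $z\in\mathbb F_q$ we have $G\,T(z)=\sum_{u\neq0}T(u)^{-1}\psi(uz)$. Hence, for any functions $h_1,\dots,h_k$ from a finite set $E$ to $\mathbb F_q$,
$$G^k\sum_{x\in E}\prod_{i=1}^kT(h_i(x))=\sum_{u\in(\mathbb F_q^*)^k}T(u_1\cdots u_k)^{-1}\sum_{x\in E}\psi\Big(\sum_iu_ih_i(x)\Big).\tag{5}$$

### Words

A *word* $m$ consists of a list $(\ell_{j,1},\dots,\ell_{j,\lambda_j})$ of linear forms on $V$ for each *level* $j\in\mathbb Z/t$. Lists may be empty and may contain repetitions. We require $\sum_{j=0}^{t-1}2^j\lambda_j$ to be a positive multiple of $q-1$. Then
$$[m](P)=\prod_{j,i}T(\ell_{j,i}(P))^{2^j}$$
is a well-defined function on $PG(V)$. Put
$$S(m)=\sum_{P\in O}[m](P).$$

The *type* of $m$ is the sequence of positive integers
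$$s_j=\frac1{q-1}\sum_{i=0}^{t-1}2^i\lambda_{j+i}\qquad(j\in\mathbb Z/t).$$
It is the unique solution of the equations $\lambda_j=2s_{j+1}-s_j$. In particular $\lambda_j\equiv s_j\pmod2$, and so
$$\sum_j\lambda_j=\sum_js_j,\qquad \sum_j\lfloor\lambda_j/2\rfloor=\sum_j\lfloor s_j/2\rfloor.\tag{6}$$

Let $\nu(m)=\nu(s)$ be the number of $j$ with $s_j=1$. The *defect* $\delta$ of $O$ is the least nonnegative integer such that
$$v(S(m))\ge\nu(m)-\delta\quad\text{for every word }m.\tag{7}$$
It exists and is at most $t$, because $v(S(m))\ge0$ and $\nu(m)\le t$.

**Lemma 4.** *A cone $C$ over $O$ meets every quadric $\mathcal Q$ of $PG(4,q)$ in $1 \bmod 2^{t-\delta}$ points.*

*Proof.* Use coordinates $(X,z)\in V\oplus\mathbb F_q$ in which the vertex is $(0,1)$. The quadric has an equation $az^2+z\ell(X)+Q(X)=0$, with $\ell$ linear and $Q$ quadratic. We count the solutions $z$ above each $P\in O$.

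Suppose $a=0$. Then the vertex lies on $\mathcal Q$. There is one solution if $\ell(P)\neq0$, and there are $0$ or $q$ solutions otherwise. The number of $P\in O$ with $\ell(P)\ne0$ is $0$, $q^2-q$ or $q^2$. So $|C\cap\mathcal Q|\equiv1\pmod q$.

Otherwise we may take $a=1$. Then
$$|C\cap\mathcal Q|=q^2+1+\sum_{P\in O,\ \ell(P)\ne0}\psi\big(Q(P)/\ell(P)^2\big).$$
Write $Q=\sum_i\ell_i\ell_i'$ with linear forms $\ell_i,\ell_i'$, and expand each factor $\psi(\ell_i\ell_i'/\ell^2)$ by (4). The last sum becomes a sum of terms
$$\Big(\prod_ig_{k_i}\Big)\sum_{P\in O}T(\ell(P))^d\prod_iT\big(\ell_i(P)\ell_i'(P)\big)^{k_i},$$
where $1\le d\le q-1$ and $d\equiv-2\sum_ik_i\pmod{q-1}$. Since $d>0$, the points with $\ell(P)=0$ contribute nothing.

The inner sum is $S(m)$ for the following word $m$. Level $j$ contains $\ell_i$ and $\ell_i'$ whenever the $j$th binary digit of $k_i$ is $1$. It also contains $\ell$ if the $j$th digit of $d$ is $1$. By (4) and (6),
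$$v\Big(\prod_ig_{k_i}\Big)=\sum_j\lfloor\lambda_j/2\rfloor=\sum_j\lfloor s_j/2\rfloor\ge t-\nu(m).$$
By (7), every term is therefore divisible by $2^{t-\delta}$. ∎

## 3. The structure of a positive defect

A function of $t$ vector arguments, indexed by $j\in\mathbb Z/t$, is *twisted multilinear* if it is additive in each argument and multiplying the $j$th argument by $c\in\mathbb F_q$ multiplies its value by $c^{2^j}$.

**Lemma 5.** *Suppose $\delta>0$. Then there is a type $s$, with $\lambda_j=2s_{j+1}-s_j$, that has the following properties.*

1. *The function $\omega(m)=2^{\delta-\nu(s)}S(m)\bmod2$ on words of type $s$ induces a nonzero twisted multilinear map*
$$\omega:\prod_{j}\textstyle\bigwedge^{\lambda_j}V^*\longrightarrow\mathbb F_q ,$$
*where the list at level $j$ corresponds to its wedge product.*
2. *For all $j$ we have $\lambda_j\le4$, $s_j\in\{1,2,3\}$ and $|s_{j+1}-s_j|\le1$.*

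*Proof.* Call a word *extremal* if equality holds in (7). Extremal words exist because $\delta$ is positive and minimal. Among their types choose $s$ minimizing
$$D(s)=\sum_j|s_j-2|.$$
Then $\omega$ is well defined and not identically zero. Multiplying a form at level $j$ by $c$ multiplies $\omega$ by $c^{2^j}$. It remains to prove additivity and alternation.

*Additivity.* Suppose a form at level $j$ of a word $m$ of type $s$ is $\ell+\ell'$. Apply (3) with $a=\ell(P)^{2^j}$ and $b=\ell'(P)^{2^j}$. The first two terms give the words in which $\ell+\ell'$ is replaced by $\ell$ and by $\ell'$. The error modulo $q$ does not affect $\omega$, since $t>\nu(s)-\delta$. We show that the other terms do not affect it either.

Fix $k$ with $1\le k\le q-1$, and put $e=t-v(k)$. Thus $1\le e\le t$, and $\binom qk$ has valuation $e$. The binary digits of $k$ and $q-k$ are both $0$ below position $t-e$ and both $1$ at position $t-e$. At each of the positions $t-e+1,\dots,t-1$, exactly one of the two digits is $1$.

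So the $k$th term contributes $\binom qkS(m')$, where $m'$ is obtained from $m$ by removing one form at level $j$, inserting two at level $j-e$, and inserting one at each of the levels $j-e+1,\dots,j-1$. The type $s'$ of $m'$ is obtained by adding $1$ to the $e$ entries $s_{j-e+1},\dots,s_j$. Hence
$$v\Big(\binom qkS(m')\Big)\ge e+\nu(s')-\delta\ge\nu(s)-\delta .$$
If equality held throughout, then $m'$ would be extremal and all $e$ entries would have been raised from $1$ to $2$. This would give $D(s')=D(s)-e$, contrary to the choice of $s$. So the valuation exceeds $\nu(s)-\delta$, and $\omega$ is additive in each form.

*Alternation.* Suppose $m$ has two equal forms at level $j$. Replace them by one copy at level $j+1$. The new word $m'$ satisfies $[m']=[m]$, and its type $s'$ is obtained by lowering $s_{j+1}$ by $1$. In particular $s_{j+1}\ge2$.

If $s_{j+1}=2$, then $\nu(s')=\nu(s)+1$. If $s_{j+1}\ge3$, then $\nu(s')=\nu(s)$ and $D(s')<D(s)$, so $m'$ is not extremal. In both cases $v(S(m))>\nu(s)-\delta$, that is, $\omega(m)=0$. This proves part 1.

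Since $\omega\ne0$ and $\dim V=4$, we have $0\le 2s_{j+1}-s_j=\lambda_j\le4$. Thus:

* $s_j=1$ forces $s_{j+1}\in\{1,2\}$;
* $s_j=2$ forces $s_{j+1}\in\{1,2,3\}$;
* $s_j=3$ forces $s_{j+1}\in\{2,3\}$.

An extremal word of type $s$ gives $\nu(s)\ge\delta>0$, so some $s_j$ equals $1$. Part 2 follows by going around the cycle. ∎

**Proposition 6.** *Every ovoid has $\delta\le\lfloor t/2\rfloor-1$.*

*Proof.* We first show that every word $m$ of type $s$ satisfies
$$v(S(m))\ge2t-\sum_js_j.\tag{8}$$
Apply (5) with $E$ the set of nonzero vectors representing points of $O$. For the functions take the $k=\sum_j\lambda_j=\sum_js_j$ additive maps $\ell_{j,i}^{2^j}$. The left side of (5) is $G^k(q-1)S(m)$.

Every additive character of $V$ is $\psi\circ\ell$ for some linear form $\ell$. So each inner sum on the right has the form
$$\sum_{x\in E}\psi(\ell(x))=q\,|O\cap\ker\ell|-(q^2+1)\equiv q-1\pmod{q^2}.$$
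The constant $q-1$ contributes zero, because $\sum_{u\ne0}T(u)^{-1}=0$. Thus $q^2$ divides $G^kS(m)$, which is (8).

We may assume $\delta>0$. Take $s$ as in Lemma 5, and let $\nu'$ be the number of its entries equal to $3$. For an extremal word of type $s$, (8) gives
$$\nu(s)-\delta\ge\max\{0,\ \nu(s)-\nu'\}.$$
Hence $\delta\le\min\{\nu(s),\nu'\}$, so both $1$ and $3$ occur in the cyclic sequence $s$. They are never adjacent, so at least two entries equal $2$. Therefore $2\delta\le t-2$. ∎

## 4. The Tits ovoid has defect zero

The next lemma holds for every ovoid. Its proof is the rank argument for ovoids of Blokhuis and Moorhouse [5], in a case where the rank bound is attained.

**Lemma 7.** *If $\Omega:V^t\to\mathbb F_q$ is twisted multilinear and $\Omega(P,\dots,P)=0$ for all $P\in O$, then $\Omega=0$.*

*Proof.* The twisted multilinear maps form a vector space of dimension $4^t=q^2$. Consider the linear map $\Omega\mapsto(\Omega(P,\dots,P))_{P\in O}$.

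For $P'\in O$, the function $(P_j)_j\mapsto\prod_j\pi_{P'}(P_j)^{2^j}$ is sent to $(\pi_{P'}(P)^{q-1})_{P\in O}$. This vector is $0$ at $P'$ and $1$ elsewhere. So the image contains all rows of the matrix $J-I$ of order $q^2+1$, where $J$ is the all-one matrix. That matrix has rank at least $q^2$, so the linear map is injective. ∎

Now let $t\ge3$ be odd and $\sigma=2^{(t+1)/2}$. In suitable coordinates $(X_0,X_1,X_2,X_3)$, the Tits ovoid is
$$O=\{(1,x,y,f(x,y)):x,y\in\mathbb F_q\}\cup\{(0,0,0,1)\},\qquad f(x,y)=x^{\sigma+2}+xy+y^\sigma.\tag{9}$$
Its stabilizer in $PGL(4,q)$, the Suzuki group, is transitive on $O$ [12].

**Proposition 8.** *The Tits ovoid has $\delta=0$.*

*Proof.* Suppose $\delta>0$, and take $s$, $(\lambda_j)$ and $\omega$ from Lemma 5. Choose decomposable elements $e_j\in\bigwedge^{\lambda_j}V^*$ with $\omega(e_0,\dots,e_{t-1})\ne0$.

*Step 1: detect $\omega$ at a point of $O$.* For each $j$ we choose a linear map $L_j:V\to\bigwedge^{\lambda_j}V^*$ whose image contains $e_j$.

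* If $\lambda_j=0$ or $4$, the target is one-dimensional. Take any nonzero linear map.
* If $\lambda_j=1$, take the isomorphism $P\mapsto\pi_P=\langle P,\cdot\rangle$.
* If $\lambda_j=2$, write $e_j=\ell_j\wedge\ell_j'$ and take $P\mapsto\pi_P\wedge\ell_j'$.
* If $\lambda_j=3$, take the isomorphism $P\mapsto\det(P,\cdot,\cdot,\cdot)$.

Then $(P_j)_j\mapsto\omega(L_0P_0,\dots,L_{t-1}P_{t-1})$ is a nonzero twisted multilinear map on $V^t$. By Lemma 7, some $P\in O$ satisfies
$$\omega(L_0P,\dots,L_{t-1}P)\ne0.$$

*Step 2: adapt the coordinates to $P$.* By transitivity, choose coordinates in which (9) holds and $P=(0,0,0,1)$. The tangent plane at $P$ is $X_0=0$, so $\pi_P$ is a multiple of $X_0$. Also $\det(P,\cdot,\cdot,\cdot)$ is a multiple of $X_0\wedge X_1\wedge X_2$.

Expand each $\ell_j'$ in these coordinates. We obtain a word $m$ of type $s$ with $\omega(m)\ne0$ whose list at level $j$ is
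$$\varnothing,\qquad(X_0),\qquad(X_0,X_{i_j}),\qquad(X_0,X_1,X_2),\qquad(X_0,X_1,X_2,X_3)$$
for $\lambda_j=0,1,2,3,4$ respectively.

Let $k$ be the total number of occurrences of $X_2$ and $X_3$ in $m$. Level $j$ contributes at most $\lfloor\lambda_j/2\rfloor$ of them. By (6), and because every $s_j$ lies in $\{1,2,3\}$,
$$k\le\sum_j\lfloor s_j/2\rfloor=t-\nu(s).\tag{10}$$

*Step 3: estimate $S(m)$.* The form $X_0$ occurs in $m$, so $[m](P)=0$. Therefore
$$S(m)=\sum_{x\in\mathbb F_q}T(x)^{b}\sum_{y\in\mathbb F_q}\prod_{i=1}^kT(h_i(x,y))$$
for some $b\ge0$, where each $h_i$ is $y^{2^j}$ or $f(x,y)^{2^j}$ for some $j$.

For fixed $x$, each $h_i$ is an $\mathbb F_2$-affine function of $y$. Apply (5) to the sum over $y$. Every inner sum on the right of (5) is $0$ or $\pm q$, so the sum over $y$ has valuation at least $t-k$. By (10),
$$v(S(m))\ge t-k\ge\nu(s)>\nu(s)-\delta.$$
Thus $\omega(m)=0$, a contradiction. ∎

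## 5. Proofs of Theorems 1 and 2

Theorem 2 follows from Lemma 4 and Propositions 6 and 8.

For Theorem 1 we recall Buekenhout's construction [3, 8]. Regard $W=\mathbb F_q\times\mathbb F_{q^2}\times\mathbb F_{q^2}$ as a five-dimensional $\mathbb F_q$-space, and define
$$\rho:PG(4,q)\to PG(2,q^2),\qquad\mathbb F_qx\mapsto\mathbb F_{q^2}x\quad(0\ne x\in W).$$
This map is a bijection on the affine points, those with nonzero first coordinate. The fibres over the points at infinity are the lines of a regular spread of the hyperplane at infinity. Every fibre has $1$ or $q+1$ points, so
$$|\rho^{-1}(Z)|\equiv|Z|\pmod q\qquad\text{for all }Z\subseteq PG(2,q^2).$$

In suitable coordinates, a Buekenhout unital of the ovoid $O$ is $U=\rho(C)$, where $C$ is a cone over $O$ that meets the hyperplane at infinity in exactly one spread line. Thus $\rho^{-1}(U)=C$.

A Hermitian unital $H$, in any position, has an equation $h(x,x)=0$ with $h$ a Hermitian form. The function $h(x,x)$ is an $\mathbb F_q$-valued quadratic form on $W$. So $\mathcal Q=\rho^{-1}(H)$ is a quadric, and
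$$|U\cap H|\equiv|C\cap\mathcal Q|\pmod q.$$
Both congruences of Theorem 1 now follow from Theorem 2. The other known unitals are the Buekenhout–Metz unitals, which are covered by Chandler's theorem. ∎

*Remark.* This reduction also gives a short proof of Chandler's Buekenhout–Metz case, in every characteristic. There $C$ is itself a quadric. By the Ax–Katz theorem [9], the number of common zeros of two quadratic forms on $\mathbb F_q^5$ is divisible by $q$. That number is $1+(q-1)|C\cap\mathcal Q|$.

## 6. Proof of Theorem 3

Now $p$ is any prime. Let $R$ be the unramified extension of $\mathbb Z_p$ with residue field $\mathbb F_{q^2}$, let $T$ be the Teichmüller lift, and normalize $v(p)=1$. Write $\operatorname{wt}$ for the base-$p$ digit sum. For a function $w$ on points, put $w(Z)=\sum_{P\in Z}w(P)$. Let $Aw$ be the vector of the values $w(Y)$ over all projective $(r-1)$-spaces $Y$.

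### The incidence map

We use the following results of Chandler, Sin and Xiang [7, Lemma 2.1, Theorem 3.3 and Lemma 4.4].

The $R$-valued functions on $PG(n,q^2)$ have a basis consisting of the monomials
$$M_b=\prod_{i=0}^nT(x_i)^{b_i},$$
where $0\le b_i\le q^2-1$, the sum $\sum_i b_i$ is divisible by $q^2-1$, and not all $b_i$ equal $q^2-1$.

For $b\ne0$, the *type* of $b$ is the unique $s\in\mathcal H_{2t}$ such that $ps_{j+1}-s_j$ is the sum of the $j$th base-$p$ digits of the $b_i$. Put
$$\alpha(b)=\sum_{j\in\mathbb Z/2t}(r-s_j)^+,\qquad\alpha(0)=0.$$
Then $p^{\alpha(b)}$ divides $AM_b$. Moreover, the numbers $p^{\alpha(b)}$, with multiplicity, are exactly the $p$-adic invariant factors of $A$.

It follows that the matrix with columns $p^{-\alpha(b)}AM_b$ has a maximal minor that is a unit. Hence, for $w=\sum_bc_bM_b$ with $c_b\in R$,
$$Aw\equiv0\pmod{p^\beta}\iff v(c_b)\ge(\beta-\alpha(b))^+\ \text{ for all }b.\tag{11}$$

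### Monomial sums over the Hermitian variety

Choose coordinates in which $H$ is given by $\sum_ix_i^{q+1}=0$.

**Lemma 9.** *Let $b\ne0$. Then $M_b(H)=0$ unless $q+1$ divides every $b_i$. If it does, the type of $b$ consists of two copies of some $s\in\mathcal H_t$, and*
$$v(M_b(H))=\sum_{j\in\mathbb Z/t}(n-s_j).$$
*Every $s\in\mathcal H_t$ occurs in this way.*

*Proof.* Let $\psi$ be a nontrivial additive character of $\mathbb F_q$, with values in an extension of $R$. Put
$$I(c,\mu)=\sum_{x\in\mathbb F_{q^2}}T(x)^c\psi(\mu x^{q+1}).$$
Since $M_b$ vanishes at the zero vector,
$$(q^2-1)M_b(H)=\frac1q\sum_{\mu\in\mathbb F_q}\prod_{i=0}^nI(b_i,\mu).\tag{12}$$
Multiplying $x$ by an element of order $q+1$ shows that $I(c,\mu)=0$ unless $q+1$ divides $c$.

So let $b_i=(q+1)a_i$ with $0\le a_i\le q-1$. Then $q-1$ divides $\sum_ia_i$. The digits of $b_i$ are those of $a_i$ written twice. Hence the type of $b$ consists of two copies of some $s\in\mathcal H_t$, and
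$$\sum_i\operatorname{wt}(a_i)=(p-1)\sum_{j\in\mathbb Z/t}s_j.$$
Conversely, any $s\in\mathcal H_t$ is obtained by choosing the $j$th digits of the $a_i$ to have sum $ps_{j+1}-s_j$.

For $\mu\ne0$, surjectivity of the norm gives $I(b_i,\mu)=T(\mu)^{-a_i}I(b_i,1)$. So the $q-1$ terms of (12) with $\mu\ne0$ are all equal. We have $I(0,1)=-q$, and for $a_i>0$,
$$I(b_i,1)=(q+1)\sum_{y\in\mathbb F_q^*}T(y)^{a_i}\psi(y).$$
By Stickelberger's theorem, $v(I(b_i,1))=t-\operatorname{wt}(a_i)/(p-1)$ in all cases. The total contribution of $\mu\ne0$ to (12) therefore has valuation
$$-t+(n+1)t-\sum_js_j=\sum_j(n-s_j).$$

The term $\mu=0$ vanishes unless every $b_i$ is $0$ or $q^2-1$. In that case let $z\ge1$ be the number of zero exponents. Then $s_j=n+1-z$ for all $j$, and this term has valuation $(2z-1)t$. That exceeds $\sum_j(n-s_j)=(z-1)t$, so it does not change the valuation of (12). ∎

### Divisibility and sharpness

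The sequence $(n,\dots,n)$ lies in $\mathcal H_t$, so $\Theta\le\beta$.

Let $w=\sum_bc_bM_b$ be the multiplicity function of a multiset as in Theorem 3. By (11), $c_0M_0(H)$ is divisible by $p^\beta$. By (11) and Lemma 9, every other nonzero term $c_bM_b(H)$ has valuation at least the expression in braces in (1), for some $s\in\mathcal H_t$. Hence $p^\Theta$ divides $w(H)$.

For sharpness, take $s$ attaining the minimum in (1) and a corresponding $b$ from Lemma 9. The function $F=p^{(\beta-\alpha(b))^+}M_b$ satisfies
$$AF\equiv0\pmod{p^\beta},\qquad v(F(H))=\Theta.$$
Expand the values of $F$ in a $\mathbb Z_p$-basis of $R$. At least one coordinate function has the same two properties. Replace its values by nonnegative integers congruent to them modulo $p^{\beta+1}$. This gives the required multiset.

### Evaluation of the exponent

If $2r\le n+1$, then $n-s_j\ge2(r-s_j)^+$ for all $j$, so $\Theta=\beta$.

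Suppose $2r>n+1$. Given $s$, let $h$ be the number of $j$ with $s_j<r$, and let $K=\sum_j(r-s_j)^+\le h(r-1)$. The expression in (1) is at least
$$h(n-r)+\max\{K,\beta-K\}.$$

* If $h\le a$, this is at least $\beta-h(2r-n-1)\ge(n-1)a+\gamma$.
* If $h\ge a+1$, it is at least $(a+1)(n-r)+\lceil\beta/2\rceil=(n-1)a+n-r+\lceil\gamma/2\rceil$.

This proves the first inequality in (2).

If $p\ge n$, then $\mathcal H_t=\{1,\dots,n\}^t$. Taking $a$ entries equal to $1$ and the rest equal to $n$ gives the value $(n-1)a+\gamma$. If $\gamma>0$, then $a<t$, and changing one entry $n$ to $r-\lceil\gamma/2\rceil$ gives the value $(n-1)a+n-r+\lceil\gamma/2\rceil$. So equality holds for $p\ge n$.

Finally we compare with $\theta$. If $a_0=2a$, then $\gamma=\gamma_0$ and the second inequality in (2) is immediate. Otherwise $a_0=2a+1$ and $\gamma=r-1+\gamma_0$. The inequality then follows from
$$\gamma\ge\frac{n-1}2+\gamma_0,\qquad n-r+\frac\gamma2=\frac{n-1}2+\frac{n-r+\gamma_0}2 .$$
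This completes the proof of Theorem 3. ∎

## References

1. J. Ax, Zeroes of polynomials over finite fields, *Amer. J. Math.* 86 (1964), 255–261.
2. R. D. Baker and G. L. Ebert, Intersection of unitals in the Desarguesian plane, *Congr. Numer.* 70 (1990), 87–94.
3. S. Barwick and G. Ebert, *Unitals in Projective Planes*, Springer, 2008.
4. A. Blokhuis, A. E. Brouwer and H. Wilbrink, Hermitian unitals are code words, *Discrete Math.* 97 (1991), 63–68.
5. A. Blokhuis and G. E. Moorhouse, Some $p$-ranks related to orthogonal spaces, *J. Algebraic Combin.* 4 (1995), 295–316.
6. D. B. Chandler, The sizes of the intersections of two unitals in $PG(2,q^2)$, arXiv:1107.1820.
7. D. B. Chandler, P. Sin and Q. Xiang, The invariant factors of the incidence matrices of points and subspaces in $PG(n,q)$ and $AG(n,q)$, *Trans. Amer. Math. Soc.* 358 (2006), 4935–4957; arXiv:math/0312506.
8. J. Faulkner and G. Van de Voorde, On the equivalence, stabilisers, and feet of Buekenhout–Tits unitals, arXiv:2209.10863.
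9. N. M. Katz, On a theorem of Ax, *Amer. J. Math.* 93 (1971), 485–499.
10. B. C. Kestenband, Unital intersections in finite projective planes, *Geom. Dedicata* 11 (1981), 107–117.
11. B. Segre, On complete caps and ovaloids in three-dimensional Galois spaces of characteristic two, *Acta Arith.* 5 (1959), 315–332.
12. J. Tits, Ovoïdes et groupes de Suzuki, *Arch. Math.* 13 (1962), 187–198.
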